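\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{The perfect identifiability conjecture for tensors of higher order}
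\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauenstein, Oeding, Ottaviani and Sommese conjectured that a general complex tensor has a unique minimal decomposition only in the formats $(2,n,n)$, $(3,4,5)$ and $(2,2,2,3)$. We prove this for all formats of order at least five, and for all formats of order four outside the family $(2,2,b,a)$. The proof rests on the canonical class of the variety of secant spaces of a Segre variety. It uses no theorem on the dimensions of secant varieties and no computer calculation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation.}
A \emph{minimal decomposition} of a tensor $T\in\CC^{a_1}\otimes\cdots\otimes\CC^{a_k}$, where all $a_j\ge2$, writes $T$ as a sum of as few tensors of rank one as possible. The format $(a_1,\dots,a_k)$ is \emph{generically identifiable} if a general $T$ has only one minimal decomposition, up to the order of the terms. The decomposition is then a canonical form for $T$. By a count of parameters, this can only happen if the format is \emph{perfect}, meaning that
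\[
r=\frac{a_1\cdots a_k}{1+\sum_j(a_j-1)}
\]
is an integer. For a perfect format, the question is whether the $r$-th secant map of the Segre variety is birational. Hauenstein, Oeding, Ottaviani and Sommese \cite[Conjecture~1.3]{HOOS} conjectured that the only generically identifiable formats of order $k\ge3$ are $(2,n,n)$, $(3,4,5)$ and $(2,2,2,3)$.

\smallskip
\noindent\textbf{Previous Work.}
Uniqueness for $(2,n,n)$ is classical, and the two sporadic cases were established in \cite{HOOS}. In the other direction, the number of decompositions is known when $r$ equals the longest side, see \cite{BCO} and \cite[\S2.1]{HOOS}. Beyond this unbalanced case, the evidence that we know of consists of numerical computations in finitely many small formats \cite[\S3]{HOOS}. Much more is known below the generic rank, see e.g.~\cite{BCO,COV}.

For symmetric tensors the corresponding classification was completed by Galuppi and Mella \cite{GM}, after Mella \cite{Mella} had brought in the Noether--Fano inequalities. Mella's method also applies to Segre--Veronese varieties of large degrees \cite{Fontanari,CM}. These arguments need control of the hyperplane sections singular at $r-1$ general points. For Segre varieties, even the dimension of this linear system is not known in general.

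\smallskip
\noindent\textbf{Main Results.}
Theorem~\ref{thm:main} proves the conjecture for every format of order $k\ge5$, and for every format of order four whose two shortest sides are not both $2$. Order three and the family $(2,2,b,a)$ are not treated here.

Like Mella, we obstruct birationality by an adjoint class, but we place it on a different variety. Let $Y$ be the Segre product of all factors but the longest, let $b$ be its longest side, and let $\HH$ be the Pl\"ucker class of the span of $s$ points of $Y$. Theorem~\ref{thm:criterion} rules out identifiability when $K+b\HH$ is pseudoeffective on a model of $\Sym^sY$ for a suitable $s\le r$. Theorems~\ref{thm:three} and~\ref{thm:two} prove this pseudoeffectivity in two ranges, which together cover all the formats above. They amount to bounds on the singularities of the locus where $s$ tensors of rank one become linearly dependent. Questions of this kind, for determinants on powers of a Fano variety, also arise in Berman's Gibbs stability \cite{Berman}.

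\smallskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} sets up a calculus of log discrepancies. Section~\ref{sec:tool} proves the obstruction. Section~\ref{sec:estimates} contains three estimates, which are applied in Sections~\ref{sec:three} and~\ref{sec:two}. Section~\ref{sec:application} deduces the main theorem.

\section{Notations and preliminaries}\label{sec:prelim}

The following setup is in force in the whole paper.

\begin{setup}\label{setup}
Let $k\ge4$ and $2\le a_1\le\dots\le a_k$. Put $a=a_k$, $b=a_{k-1}$, $c=a_{k-2}$ and
\[
Z=\prod_{j\le k-2}\PP^{a_j-1},\qquad d=\dim Z,\qquad M=a_1\cdots a_{k-2}.
\]
We assume that $d\ge3$, which excludes exactly the formats $(2,2,b,a)$. Let $Y=Z\times\PP^{b-1}\subset\PP(W)$ be the Segre embedding, with $\dim W=Mb$ and hyperplane class $L$. Put $m=\dim Y$ and $\nu=a+m$. Thus $m-b=d-1\ge2$ and $r=Mab/\nu$.
\end{setup}

\subsection{Valuations and log discrepancies}

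We call a field \emph{admissible} if it is algebraically closed, of finite transcendence degree $n$ over $\CC(t)$, and carries a $\QQ$-valued valuation $v$, trivial on $\CC$ and with $v(t)=1$, whose residue field has transcendence degree $n$ over $\CC$. We work in an admissible field $\LL$, enlarged when necessary. By Abhyankar's inequality, each algebraically closed subfield $K\supset\CC(t)$ is admissible.

The valuation of a vector or a matrix is the least valuation of its entries. It is \emph{integral} if $v\ge0$ and \emph{primitive} if $v=0$. Points of products of projective spaces are represented by primitive vectors, and identified with their Segre images.

Choose integral elements $g_i\in\LL$ whose residues form a transcendence basis over the residue field of $K$, and declare the $dg_i$ to be an orthonormal basis of $\Omega_{\LL/K}$. Since $\LL$ is unramified over $K(g)$, we have $v(df)\ge v(f)$ for all $f$, so the resulting norm does not depend on $g$. It is the K\"ahler norm of \cite{Temkin}. For a tuple $x$ we set
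\[
A(x\mid K)=v(dx_1\wedge\dots\wedge dx_n).
\]
We write $A(x\mid y)$ if $K$ is the algebraic closure of $\CC(t,y)$, and $A(x)$ if $y$ is empty. For projective points we use integral affine coordinates. The following facts are direct consequences of the definition.

\begin{enumerate}
\item[(V1)] Over any base field, $A(x,y)=A(y)+A(x\mid y)$ and $A(x\mid y)\ge A(x)$.
\item[(V2)] For a lattice $\Lambda\subset K^n$, let $v(\Lambda)$ be the valuation of the determinant of a basis. If $x\in\Lambda\otimes\OO_\LL$, then $A(x\mid K)\ge v(\Lambda)$. Equality holds exactly when the coordinates of $x$ in that basis have algebraically independent residues. We then call $x$ a \emph{generic} element of $\Lambda$. For a projective point, $A$ may also be computed from a primitive representative multiplied by a generic unit.
\item[(V3)] Tuples $x_1,\dots,x_s$ have \emph{independent copies} $\tilde x_i$ over $K$, given by the tensor product valuation on $\bigotimes_K K(x_i)$. Their residue fields are algebraically independent, $A(\tilde x\mid K)=\sum A(x_i\mid K)$, and $v(f(\tilde x))\le v(f(x))$ for each polynomial $f$ over $K$.
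\item[(V4)] Let $D$ be a prime divisor, with local equation $\pi$, on a smooth variety $X$. Extend $\ord_D$ to $\CC(X)(t)$ so that $t/\pi$ is a unit with transcendental residue. The algebraic closure is admissible, and $v(\omega)=\ord_D(\omega)+1$ for each rational top form $\omega$. In particular, if $D$ lies over a product of projective spaces with generic point $x$, then $A(x)$ is the log discrepancy of $D$.
\end{enumerate}

For vectors $y=(y_1,\dots,y_s)$ we put
\[
\Delta(y)=v(y_1\wedge\dots\wedge y_s).
\]

\begin{lemma}\label{lem:forms}
Let $y_1,\dots,y_s$ be linearly independent points of a Segre variety. Let $H$ be a tuple of $\beta$ integral linear forms with $v(H(y_i))\ge n$ for all $i$. Then
\[
A(H\mid K)+A(y\mid K,H)-\beta sn\ \ge\ A(y\mid K)-\beta\Delta(y).
\]
If $n\ge\Delta(y)$, there is such an $H$ giving equality.
\end{lemma}

\begin{proof}
By elementary divisors, the integral forms $h$ with all $v(h(y_i))\ge n$ make up a lattice $\Lambda$ with $v(\Lambda)\ge sn-\Delta(y)$, with equality if $n\ge\Delta(y)$. Now apply (V1) and (V2).
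\end{proof}

\subsection{Jets}

We need one half of the relation between log discrepancies and jets, see \cite{Mustata,ELM}. Finitely generated subfields of $\LL$ are discretely valued. After replacing $t$ by a root and rescaling $v$, we can therefore regard any finite set of integral elements as lying in $\kappa[[t]]$, with $\kappa$ algebraically closed. We do this without further mention.

\begin{lemma}\label{lem:jets}
Let $x\in\OO_\LL^n$, and let $f_i$ be finitely many polynomials over $\OO_K$ with $v(f_i(x))\ge n_i$. For $N\gg0$, the locus $\{\ord f_i\ge n_i\text{ for all }i\}$ has codimension at most $A(x\mid K)$ in $(\kappa[t]/t^N)^n$.
\end{lemma}

\begin{proof}
We may assume that $A=A(x\mid K)$ is finite. Choose $g_1,\dots,g_n\in K(x)$ with algebraically independent residues. Unramifiedness gives a scheme $U$ with nonempty special fibre, \'etale over $\mathbb A^n_{\kappa[[t]]}$ by means of $g$, on which $x$ is regular. After shrinking $U$, the Jacobian of $x$ is $t^A$ times a unit, and $t^{n_i}$ divides $f_i(x)$. The map $U(\kappa[t]/t^N)\to(\kappa[t]/t^N)^n$ lands in the given locus, and its differential has a kernel of dimension $A$.
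\end{proof}

We bound such codimensions from below by \emph{degeneration}. The dimension of a zero set cannot drop when the equations are replaced by their forms of top degree. Nor can it drop when homogeneous equations are replaced by a limit, for instance by their initial forms for some weights.

\subsection{Conjugate vectors}

Let $F$ be a henselian discretely valued field with uniformizer $t$ and algebraically closed residue field of characteristic zero. Let $\sigma$ be a topological generator of its Galois group. Suppose that this group acts on $[s]=\{1,\dots,s\}$. We write $\iota$ for $s$ minus the number of cycles of $\sigma$, and $e_S$ for the size of the orbit of a subset $S\subset[s]$. The number $\iota/2$ is the age of the permutation, as in the Reid--Tai criterion.

\begin{lemma}\label{lem:conj}
Let $\omega_{i\alpha}\in\overline F^{\,n}$, for $i\in[s]$ and $\alpha\in[m]$, be linearly independent vectors with $\sigma\omega_{i\alpha}=\omega_{\sigma(i)\alpha}$. Put $f(S)=v\bigl(\bigwedge_{i\in S,\,\alpha}\omega_{i\alpha}\bigr)$.
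\begin{enumerate}
\item[(i)] We have $f([s])\ge\sum_if(\{i\})+m\iota/2$.
\item[(ii)] The mean of $f(S)+\frac m2(1-1/e_S)$ over the subsets of size $s'$ is at most $\frac{s'}sf([s])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $i$ lies in a cycle of length $e$, the span of the $\omega_{i\alpha}$ has an orthonormal basis with coordinates in $\OO_F[t^{1/e}]$. The wedge of the $e$ conjugates of such a vector has valuation at least $(0+1+\dots+(e-1))/e=(e-1)/2$. Add these bounds.

(ii) Filter the space by adding one $\sigma$-orbit of vectors at a time. Then $f(S)$ is at most the sum of the corresponding quantities in the successive quotients, with equality for $S=[s]$. Also, $1-1/e_S\le\sum_C(1-1/e_{S\cap C})$, where $C$ runs over the cycles. So it suffices to treat a single orbit $(\omega_i)_{i\in\ZZ/e}$ spanning the space, and to show for $|S|=j$ that
\[
f(S)\le\tfrac je\,f(\ZZ/e)-\tfrac12(1-1/e_S).
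\]

The coordinates of $\omega_0$ span an $\OO_F$-lattice in $F(t^{1/e})$. In a suitable orthonormal basis, they therefore have valuations $k_1/e<\dots<k_e/e$ with the $k_l$ distinct modulo $e$. Then $f(\ZZ/e)=\sum k_l/e$. View the $k_l$ as characters of $\ZZ/e$, and let $\rho_l$ be the rank of the restrictions of $k_1,\dots,k_l$ to $S$. The minor on the columns where $\rho_l$ jumps gives $ef(S)\le\sum k_l(\rho_l-\rho_{l-1})$. Summation by parts yields
\[
jf(\ZZ/e)-ef(S)\ \ge\ \sum_{l=1}^{e-1}(k_{l+1}-k_l)(\rho_l-lj/e).
\]
In $\CC^{\ZZ/e}$, let $P$ and $Q$ be the orthogonal projections onto the functions supported on $S$ and onto the span of $k_1,\dots,k_l$. Then $\rho_l=\operatorname{rank}PQP\ge\operatorname{tr}PQP=lj/e$. If equality holds, then $P$ and $Q$ commute, so $\{k_1,\dots,k_l\}$ is stable under translation by the Fourier support of $1_S$. That support generates a group of order $e_S$, hence $e_S\mid l$. For $e_S\nmid l$, the numbers $\rho_l-lj/e$ and $\rho_{e-l}-(e-l)j/e$ are thus positive, and their sum is an integer. So the right side is at least $(e-e/e_S)/2$.
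\end{proof}

\section{Our main tool: the variety of secant spaces}\label{sec:tool}

\subsection{The adjoint class}

Let $s\le Mb$. Let $\pi:X\to Y^s$ or $\pi:X\to\Sym^sY$ be a smooth projective birational model on which the span of the $s$ points defines a morphism to $\Gr(s,W)$. Let $\HH$ be the pullback of the Pl\"ucker class. The map $Y^s\to\Sym^sY$ is \'etale in codimension one. So in both cases (V4) gives
\begin{equation}\label{eq:adjoint}
K_X+b\HH\ \sim_\QQ\ \pi^*(K_Y+bL)^{\boxtimes s}+\sum_D\bigl(A(y)-b\Delta(y)-1\bigr)D.
\end{equation}
Here $y=(y_1,\dots,y_s)$ is the generic point, and each coefficient is computed with the valuation of $D$.

\begin{definition}
We say that $s$ is \emph{good} if $K_X+b\HH$ is pseudoeffective on such a model of $\Sym^sY$.
\end{definition}

\begin{proposition}\label{prop:descent}
Assume Setup~\ref{setup}. If $K_X+b\HH$ is pseudoeffective on such a model of $Y^s$, then $s$ is good.
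\end{proposition}

\begin{proof}
For rational $\varepsilon>0$, the class $K_X+b\HH+\varepsilon\pi^*L^{\boxtimes s}$ is big. Push an effective representative forward to a $\QQ$-divisor $\Theta$ on $Y^s$. The quantity
\[
\phi(y)=A(y)-b\Delta(y)+v(\Theta)
\]
is the normalized valuation of a regular twisted pluricanonical form on $X$. Hence $\phi\ge0$ for each embedding of $\CC(Y^s)$ in an admissible field, and $\phi\ge1$ for each divisor over $Y^s$. By averaging, we may take $\Theta$ symmetric. In view of \eqref{eq:adjoint}, it suffices to prove that $\phi\ge1$ for each divisor over $\Sym^sY$, and to let $\varepsilon$ tend to $0$.

Let $F$ be the strict henselization of $\CC(\Sym^sY)(t)$ at such a divisor. Its Galois group permutes the $y_i$. If $\iota=0$, the valuation is that of a divisor over $Y^s$, and we are done.

Let $\iota\ge1$. Evaluation at the $y_i$ maps the integral linear forms over $F$ onto a sublattice of colength $\Delta(y)-\iota/2$ in $\bigoplus_C\OO_F[t^{1/|C|}]$, where $C$ runs over the cycles. So for an integer $n\gg0$, the forms with all $v(h(y_i))\ge n$ make up an $\OO_F$-lattice of valuation $sn-\Delta(y)+\iota/2$. Let $H$ consist of $b$ generic elements of it. Adjoining $H$ to $F$ does not change the permutation $\sigma$. Let $\tilde y_i$ be independent copies of the $y_i$ over the field of $H$. Lemma~\ref{lem:conj}(i), applied to the differentials of the coordinates of the $y_i$, and Lemma~\ref{lem:forms} give
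\begin{align*}
A(y)+b\bigl(sn-\Delta(y)+\iota/2\bigr)&=A(H)+A(y\mid H)\\
&\ge A(H)+A(\tilde y\mid H)+m\iota/2\\
&\ge A(\tilde y)+b\bigl(sn-\Delta(\tilde y)\bigr)+m\iota/2.
\end{align*}
By (V3), the value of $v(\Theta)$ at $\tilde y$ is at most its value at $y$. Therefore $\phi(y)\ge\phi(\tilde y)+(m-b)\iota/2\ge1$.
\end{proof}

\subsection{An obstruction to birationality}

\begin{theorem}\label{thm:criterion}
Assume Setup~\ref{setup}. If some integer $s$ with $rb/a\le s\le r$ is good, then the format is not generically identifiable.
\end{theorem}

\begin{proof}
Suppose that a general $T\in W\otimes\CC^a$ has a unique minimal decomposition $T=\sum_{i=1}^ry_i\otimes\xi_i$. The $y_i$ are general points of $Y$, and they are linearly independent because $r<Mb$. As a matrix $T$ has rank $\min(a,Mb)$, so $a\le r$. We regard $T$ as the generic point of $\GG=\Gr(a,W)$. The $y_i$ generate a Galois extension $\mathbb F$ of $\CC(\GG)$. Its group is the full symmetric group, since the variety of ordered decompositions is irreducible.

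Give each prime divisor of $\GG$ its degree as a weight, and share this weight equally among the extensions $v$ of its valuation to $\mathbb F$. We write $\sum_v$ for the weighted sum, so the product formula holds. A vector bundle on $\GG$ gives an $\mathbb F$-vector space with a norm at each $v$, and subquotients inherit these norms. For such a space $U$ with basis $(u_j)$, put $\hgt U=-\sum_vv(\bigwedge u_j)$. This height is additive in exact sequences. If an isomorphism $U\to U'$ does not decrease valuations, then $\hgt U'\le\hgt U$.

For $S\subset[r]$, let $E_S\subset W\otimes\mathbb F$ be the span of the $y_i$ with $i\in S$. Let $\Omega_S\subset\Omega_\GG\otimes\mathbb F$ be the span of the differentials of their coordinates. The heights
\[
\delta_{|S|}=\hgt E_S\ge0,\qquad \eta_{|S|}=\hgt\Omega_S
\]
depend only on $|S|$. Put $E=E_{[r]}$, $\rho=s/r$ and
\[
\mathfrak r=\sum_v\ \operatorname*{mean}_{|S|=s}\,(1-1/e_S)\ \ge0,
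\]
where $e_S$ refers to the inertia group of $v$.

\emph{Step 1: $\eta_r>a\delta_r$.} By uniqueness, the general fibre of $\GG\dashrightarrow\Sym^rY$ is open in $\Gr(a,E)$. Hence $\Omega_{[r]}=T\otimes E^\perp$ inside $\Omega_\GG=T\otimes T^\perp$. Since $\hgt E^\perp=\delta_r$ and $\hgt T>0$, the claim follows.

\emph{Step 2: $\eta_r-\eta_s\le m(\delta_r-\delta_s)+(1-\rho)a\delta_r$.} Consider the linear map
\[
\Phi:E\otimes E^\perp\to\Omega_{[r]},\qquad e\otimes h\mapsto h(de).
\]
It does not decrease valuations, because $E$ is a subbundle of $W\otimes\OO_\GG$ in codimension one. It sends $y_i\otimes E^\perp$ into $\Omega_{\{i\}}$, and it is the identity on $T\otimes E^\perp$. So $h\mapsto h(dy_i)$ maps $E^\perp$ onto $\Omega_{\{i\}}$. Let $U_i$ denote this $m$-dimensional quotient of $E^\perp$, with the quotient norms.

The vectors $\xi_i$ define an isomorphism $(E^\perp)^a\to\bigoplus U_i$. General constant vectors in place of the $\xi_i$ then also define an isomorphism, and this one does not decrease valuations. Thus $r\hgt U_i\le a\delta_r$. Finally, $\Phi$ induces isomorphisms
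\[
(E_{[l]}/E_{[l-1]})\otimes U_l\longrightarrow\Omega_{[l]}/\Omega_{[l-1]}.
\]
Hence $\eta_l-\eta_{l-1}\le m(\delta_l-\delta_{l-1})+a\delta_r/r$. Sum over $s<l\le r$.

\emph{Step 3: $\eta_s\ge\rho\eta_r+m\mathfrak r/2$.} This is Lemma~\ref{lem:conj}(ii), summed over all $v$.

\emph{Step 4: $\eta_s\le b\delta_s+\mathfrak r$.} Let $X$ be a model of $\Sym^sY$ on which $K_X+b\HH$ is pseudoeffective. The set $\{y_i:i\in S\}$ is a generic $\mathbb F$-point of $X$. Pulling back a line bundle to this point gives a normed line, whose height is nonpositive if the bundle is effective. The same then holds for pseudoeffective bundles. The pullback of $\HH$ has height $-\delta_s$, so the pullback of $K_X$ has height at most $b\delta_s$. At $v$, the point is defined over the extension of the strict henselization by an $e_S$-th root $\tau$ of a uniformizer. As $v(d\tau)=1/e_S-1$, a local generator of $K_X$ has valuation at least $1/e_S-1$ in $\det\Omega_S$. This proves the claim.

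Steps 1, 2, 4 and Steps 1, 3, 4 give, respectively,
\[
(m-b)\delta_s<(m-\rho a)\delta_r+\mathfrak r,\qquad b\delta_s\ge\rho a\delta_r+(m/2-1)\mathfrak r.
\]
Eliminating $\delta_s$ and dividing by $m$, we get
\[
(\rho a-b)\,\delta_r+\tfrac12(m-b-2)\,\mathfrak r<0.
\]
This is impossible, since $\rho a\ge b$ and $m-b\ge2$.
\end{proof}

\section{Three valuative estimates}\label{sec:estimates}

\subsection{Determinants at independent points}

\begin{notation}\label{not:jumps}
Let $z\in\LL^n$ be primitive, with coordinates linearly independent over an admissible field $K_1$. Choose a basis $\zeta_1,\dots,\zeta_n$ of the integral linear forms over $K_1$ that is orthogonal for $h\mapsto v(h(z))$. Order it so that the numbers $w_l=v(\zeta_l(z))$ satisfy $0=w_1\le\dots\le w_n$. Put $\lambda(x)=\#\{l:w_l\le x\}$. Let $z_1,\dots,z_R$ be independent copies of $z$ over $K_1$.

The residues of the vectors $(t^{-w_l}\zeta_l(z_i))_l$ are independent generic points of an irreducible variety $\Gamma$, on which the coordinate functions are linearly independent. In particular, $\Delta(z_1,\dots,z_l)=w_1+\dots+w_l$ for $l\le\min(n,R)$. For $\gamma\ge1$ we put
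\[
\ell_\gamma(\lambda)=\sum_{j=1}^\gamma\max(0,\,R-1+j-\gamma\lambda).
\]
\end{notation}

The proof of the next lemma combines two classical degenerations, of a variety to a rational normal curve and of consecutive minors to their diagonal terms.

\begin{lemma}\label{lem:det}
In Notation~\ref{not:jumps}, suppose that $R\le\gamma(n-1)+1$. Let $\varrho\ge0$ be rational, with $R\ge n$ if $\varrho>0$. Let $K$ be an admissible field containing the $z_i$, and let $N_i$ be $\gamma\times\gamma$ matrices over $K$ with $v(N_i)\ge\varrho$. If $X$ is a $\gamma\times\gamma$ matrix of integral linear forms with all $v(X(z_i))\ge\varrho$, then
\[
A(X\mid K)\ \ge\ \gamma^2\int_0^\varrho\lambda\,dx+\sum_{i=1}^R\Bigl(v\bigl(\det(X(z_i)-N_i)\bigr)-\gamma\varrho\Bigr)-\int_\varrho^\infty\ell_\gamma(\lambda)\,dx.
\]
\end{lemma}

\begin{proof}
The entries of $X$ lie in the lattice of integral forms $h$ with all $v(h(z_i))\ge\varrho$. It is defined over $K$. Over $\LL$ it has the basis $t^{\max(0,\varrho-w_l)}\zeta_l$, so its valuation is $\int_0^\varrho\lambda\,dx$. This accounts for the first term.

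We apply Lemma~\ref{lem:jets} in coordinates on this lattice. Codimensions may be computed after a field extension, so we can use the basis just given. Put $w_l'=\max(0,w_l-\varrho)$ and $\zeta_{il}=t^{-w_l}\zeta_l(z_i)$. It suffices to show that each fibre of the map
\[
(X_1,\dots,X_n)\longmapsto\Bigl(\det\bigl(\textstyle\sum_lt^{w'_l}\zeta_{il}X_l-t^{-\varrho}N_i\bigr)\Bigr)_i\in(\kappa[t]/t^N)^R,
\]
defined on tuples of matrices over $\kappa[t]/t^N$, has codimension at least $RN-\int_\varrho^\infty\ell_\gamma(\lambda)\,dx$.

Taking forms of top degree reduces us to the fibre over zero, with $N_i=0$. Substitute $\varepsilon t$ for $t$, rescale the $X_l$, and let $\varepsilon\to0$. This replaces the $\zeta_{il}$ by their residues, that is, by generic points of $\Gamma$. We may specialize these points freely.

Choose a curve in $\Gamma$ on which the coordinates stay linearly independent, and a local parameter $q$ at a general point of it. After rescaling the $l$-th coordinate and subtracting multiples of the earlier ones, it has the form $q^{l-1}+\cdots$. Since the $w_l'$ increase, this change is absorbed by an invertible change of the $X_l$. Place the points at $q=\varepsilon q_i$ with distinct $q_i$, rescale $X_l$ by $\varepsilon^{1-l}$, and let $\varepsilon\to0$. The equations become $f(q_i)=0$, where
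\[
f(q)=\det\Bigl(\sum_lt^{w'_l}q^{l-1}X_l\Bigr)=\sum_if_iq^i.
\]
They say that $\prod(q-q_i)$ divides $f$. As all $q_i$ tend to $0$, they degenerate to $f_0=\dots=f_{R-1}=0$.

Let $(x_{jp})$ be the $\gamma\times\gamma n$ matrix $(X_1|\cdots|X_n)$. Each monomial $\prod_jx_{jp_j}$ of $f_i$ satisfies $\sum_j(p_j-j)=\gamma i$. Give $x_{jp}$ the weight $(p-j)^2$. The unique term of least weight in $f_i$ is then
\[
\pm\prod_{j=1}^\gamma t^{w'_{\lceil(i+j)/\gamma\rceil}}\,x_{j,i+j}.
\]
It occurs because $i+\gamma\le\gamma n$. These $R$ monomials are squarefree and involve disjoint sets of variables. They therefore define a locus of codimension $RN-\sum_{i,j}w'_{\lceil(i+j)/\gamma\rceil}$. The last sum equals $\int_\varrho^\infty\ell_\gamma(\lambda)\,dx$.
\end{proof}

\subsection{Enlarging the last factor}

\begin{definition}
For points $z=(z_1,\dots,z_s)$ of a Segre variety and $P\ge1$, put
\[
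\Psi_P(z)=\min\ \sum_{j=1}^P\Delta(z_{J_j}),
\]
the minimum being taken over the partitions of $[s]$ into $P$ possibly empty parts. A \emph{weight of degree} $(e_j)$ is a function $\theta(z)=\min_gv(g(z))$, where $g$ runs over a nonzero space of complex polynomials that are homogeneous of degree $e_j$ in the $j$-th factor of each point.
\end{definition}

Sums of weights are weights. If $s$ is at most $P$ times the number of Segre coordinates, then $\Psi_P$ is a weight of degree $(1,\dots,1)$. We have $\Psi_{P+1}\le\Psi_P$, and
\begin{equation}\label{eq:strict}
0<\Psi_P<\infty\quad\Longrightarrow\quad\Psi_{P+1}<\Psi_P.
\end{equation}
Indeed, some point of an optimal partition has its residue in the span of the other residues of its part, and we can move it to a new part.

For each divisor over $Y^s$, we write the generic point as $y_i=z_i\otimes u_i$. After a general complex change of coordinates in $\PP^{b-1}$, we may take $u_i$ integral with first coordinate $1$. Let $u_i^{(l)}$ consist of the first $l$ coordinates, and let $y_i^{(l)}=z_i\otimes u_i^{(l)}$. For $s\le lM$ put
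\[
\mu_l=A(u^{(l)}\mid z)-l\Delta(y^{(l)}).
\]
Thus $A(y)-b\Delta(y)=A(z)+\mu_b$.

\begin{lemma}\label{lem:rows}
If $s\le lM$ and $l<b$, then $\mu_{l+1}\ge\mu_l-\Psi_l(z)$. The inequality is strict if $A(z)=0$, $s\le(l-1)M$ and $\Delta(y^{(l+1)})>0$.
\end{lemma}

\begin{proof}
Let $E_j\subset\LL^s$ be the lattice of coefficient vectors of the integral linear combinations of the $y^{(j)}_i$. Then $v(E_j)=-\Delta(y^{(j)})$ and $E:=E_{l+1}\subset E_l$. Adjoin $l$ generic elements of $E$, viewed as the rows of a matrix $\xi$ with columns $\xi_i$. We claim that
\begin{equation}\label{eq:claim}
\Delta(z_1\otimes\xi_1,\dots,z_s\otimes\xi_s)\le\Psi_l(z)+v(E).
\end{equation}
An optimal partition determines a maximal minor of these vectors that is multilinear in $\xi_1,\dots,\xi_s$ and has a coefficient of valuation $\Psi_l(z)$. Write the rows of $\xi$ in a triangular basis of $E$. In the new coordinates, the multilinear part of the minor is the original polynomial times the determinant of the basis. The new coordinates are generic, so \eqref{eq:claim} follows.

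The rows of $\xi$ lie in $E_l$, and $\sum_iu_{i,l+1}\,z_i\otimes\xi_i$ is integral. By (V1) and (V2),
\[
A(u^{(l+1)}\mid z)+l\,v(E)=A(u^{(l+1)},\xi\mid z)\ge A(u^{(l)}\mid z)+l\,v(E_l)-\Delta\bigl((z_i\otimes\xi_i)_i\bigr).
\]
Together with \eqref{eq:claim}, this is the asserted inequality.

Now let $A(z)=0$ and $s\le(l-1)M$, so that the residues of the $z_i$ are generic and $\Psi_{l-1}=\Psi_l=0$. Suppose that \eqref{eq:claim} is an equality. Let $\Lambda_j$ be spanned by the coordinatewise products of the first $j$ rows of $\xi$ with the rows $\zeta$ of the matrix $(z_1|\cdots|z_s)$. Then $v(\Lambda_l)=v(E)$, while \eqref{eq:claim} for $l-1$ rows gives $v(\Lambda_{l-1})\le v(E)$. So $\Lambda_l=\Lambda_{l-1}$. The last row of $\xi$ is generic, hence $\zeta E\subset\Lambda_{l-1}$ for each $\zeta$. This is an equality, because $\zeta$ consists of units. We can normalize one row $\zeta$ to be $(1,\dots,1)$, and another one then has distinct residues. So $E$ is a module over the ring $\OO_\LL^s$. As the $y_i^{(l+1)}$ are primitive, this forces $E=\OO_\LL^s$, that is, $\Delta(y^{(l+1)})=0$.
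\end{proof}

\subsection{Partitions}

\begin{lemma}\label{lem:windows}
Let $z_i=z_i'\otimes x_i$ with $x_i\in\PP^{e-1}$, and let $G\ge1$. Let $P_1,\dots,P_e$ count the integers $n$ with $-e<n<G$ in the $e$ classes modulo $e$. Then
\[
\Psi_{P_1}(z)+\dots+\Psi_{P_e}(z)\le A(x\mid z')+e\Psi_G(z').
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $J_1,\dots,J_G$ be an optimal partition for $z'$, and put $J_g=\emptyset$ for all other $g$. Write $g(i)=g$ for $i\in J_g$. For each $g$, choose a set $C_g$ of coordinates giving a minor of valuation $\Delta(z'_{J_g})$.

For $-e<n<G$, let $f_n$ be the minor of the vectors $z_i$ with $i\in J_{n+1}\cup\dots\cup J_{n+e}$ on the coordinates $\bigcup_{j=1}^eC_{n+j}\times\{j\}$. As $n$ runs through one class modulo $e$, these index sets partition $[s]$. So the left side is at most $\sum_nv(f_n)$.

Give $x_{ij}$ the weight $(g(i)-j)^2$. In each monomial of $f_n$, the mean of the numbers $g(i)-j$ is $n$. So the term of least weight is $\prod_j\prod_{i\in J_{n+j}}x_{ij}$, with a coefficient of valuation $\sum_j\Delta(z'_{J_{n+j}})$. These monomials are squarefree and involve disjoint sets of variables. Lemma~\ref{lem:jets} and degeneration give $A(x\mid z')\ge\sum_nv(f_n)-e\Psi_G(z')$.
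\end{proof}

\begin{corollary}\label{cor:partitions}
Let $p\ge0$, $n=a_1\cdots a_p$ and $s\le n(G-1)+1$. Let $e$ be a positive integer with $e\ge a_j$ for $j\le p$. There is a weight $\theta$ of degree $(e-a_j)_{j\le p}$ such that
\[
A(z)+\theta(z)\ge e\Psi_G(z)
\]
for all $z_1,\dots,z_s\in\prod_{j\le p}\PP^{a_j-1}$. The inequality is strict if $0<A(z)<\infty$ and $s\le n(G-1)$.
\end{corollary}

\begin{proof}
For $p=0$ all terms vanish. Let $p\ge1$. Adding $(e-a_p)\Psi_G$ to $\theta$ reduces us to $e=a_p$. Write $z_i=z_i'\otimes x_i$ and $G'=e(G-1)+1$. Lemma~\ref{lem:windows} gives $e\Psi_G(z)\le A(x\mid z')+e\Psi_{G'}(z')$, and the induction hypothesis applies to $z'$ and $G'$. It also gives strictness when $A(z')>0$.

If $A(z')=0$ and $s\le n(G-1)$, then $\Psi_{G'-1}(z')=0$. Lemma~\ref{lem:windows} for $G'-1$ gives $\Psi_{G-1}+(e-1)\Psi_G\le A(z)$. Strictness follows from \eqref{eq:strict}, or from $A(z)>0$ if $\Psi_{G-1}=0$.
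\end{proof}

\section{Formats with three long sides}\label{sec:three}

We first treat two kinds of products with equal sides. The idea is to replace arbitrary points by independent copies of one of them, to which Lemma~\ref{lem:det} applies.

\begin{proposition}\label{prop:core}
Let $(Z_0,\beta,R)$ be one of the following:
\begin{enumerate}
\item[(i)] $Z_0=\PP^{\beta-1}$ with $\beta\ge2$, and $R=(\beta-1)^2+1$;
\item[(ii)] $Z_0=(\PP^1)^p$ with $p\ge3$, $\beta=2$ and $R=2^p+2$.
\end{enumerate}
Then $A(y\mid K)\ge\beta\Delta(y)$ for all points $y_1,\dots,y_R$ of $Z_0\times\PP^{\beta-1}$ that are algebraically independent over an admissible field $K$.
\end{proposition}

\begin{proof}
Choose $H$ giving equality in Lemma~\ref{lem:forms}, and view it as a $\beta\times\beta$ matrix of linear forms on $Z_0$. Let $z\otimes u$ be one of the points. Since $v(H(z)u)\ge n$, the Smith form of $H(z)$ and (V2) give $A(u\mid K,H,z)\ge\beta n-v(\det H(z))$. By (V1), it is therefore enough to prove for each such $z$ that
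\[
A(H\mid K)+R\,A(z\mid K,H)\ge R\,v(\det H(z)).
\]
Apply Notation~\ref{not:jumps} to $z$, with $K_1$ the algebraic closure of $K(H)$. From now on $z_1,\dots,z_R$ denote the independent copies. We must show that
\begin{equation}\label{eq:core}
A(z_1,\dots,z_R\mid K)+A(H\mid K,z_1,\dots,z_R)-R\,v(\det H(z))\ge0.
\end{equation}

Fix $i$, and put $A_i=A(z_i\mid K,z_1,\dots,z_{i-1})$. Over the base field of $A_i$, choose a basis $(h_l)$ of the integral linear forms such that $h_l(z_j)=0$ for $j<\min(l,i)$. Since any $l$ of the copies have $\Delta=w_1+\dots+w_l$, we get
\[
v(h_l(z_i))\ge\omega_l:=w_{\min(l,i)}.
\]

(i) By (V2) we have $A_i\ge\sum_l\omega_l$. Hence $\sum_iA_i\ge\int_0^\infty(R-\lambda)(\beta-\lambda)\,dx$.

Let $\varrho=v(H(z))$. We may assume that it is attained by the entry $(1,1)$. The $2\beta-1$ entries of the first row and column lie in the lattice used in Lemma~\ref{lem:det}. So they contribute at least $(2\beta-1)\int_0^\varrho\lambda\,dx$ to the second term of \eqref{eq:core}. Adjoin them to the base field. Let $X$ be the remaining block, of size $\gamma=\beta-1$. The Schur complement in $H(z_i)$ has the form $X(z_i)-N_i$ with $v(N_i)\ge\varrho$, and its determinant has valuation $v(\det H(z))-\varrho$. By Lemma~\ref{lem:det}, the left side of \eqref{eq:core} is at least
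\[
\int_0^\varrho\bigl((R-\lambda)(\beta-\lambda)+\beta^2\lambda-\beta R\bigr)dx+\int_\varrho^\infty\bigl((R-\lambda)(\beta-\lambda)-\ell_\gamma(\lambda)\bigr)dx.
\]
The first integrand equals $\lambda(\beta+\lambda-2)\ge0$. The second vanishes for $\lambda=\beta$. For $1\le\lambda\le\gamma$ it equals
\[
\binom\gamma2-(\lambda-1)(\gamma+1-\lambda)\ \ge\ \binom\gamma2-\Bigl\lfloor\frac{\gamma^2}4\Bigr\rfloor\ \ge\ 0.
\]

(ii) Put $g=2^{p-1}\ge4$, so that $R=2g+2$. We claim that $A_i\ge\omega_l+\omega_{2g+1-l}$ for each $l$. Apply Lemma~\ref{lem:jets} to the conditions $\ord h_l\ge\omega_l$ on the $2p$ homogeneous coordinates. Substituting $\varepsilon t$ for $t$ reduces us to linearly independent forms with constant coefficients. After adding later forms to earlier ones, they degenerate to the $2g$ distinct multilinear monomials. A component of the resulting locus is given by lower bounds on the orders of the coordinates, and its codimension $o$ is the sum of these bounds. The induced bounds on two complementary monomials add up to $o$. So the $l$-th and the $(2g+1-l)$-th smallest of them add up to $o$. The $l$-th smallest is at least $\omega_l$, which proves the claim.

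Averaging over $l=g-1$ and $l=g$ gives $\sum_iA_i\ge\int_0^\infty(R-\lambda)\chi(\lambda)\,dx$, where $\chi(\lambda)$ is half the number of $l\in\{g-1,g,g+1,g+2\}$ with $l>\lambda$. By Lemma~\ref{lem:det} with $\gamma=2$ and $\varrho=0$, it remains to compare the last two rows below.
\[
\begin{array}{c|ccccc}
\lambda&1\le\lambda\le g-2&g-1&g&g+1&\ge g+2\\ \hline
(R-\lambda)\chi(\lambda)&2R-2\lambda&\frac32(g+3)&g+2&\frac12(g+1)&0\\
\ell_2(\lambda)&2R+1-4\lambda&9&5&1&0
\end{array}
\]
In each column the first of the two entries is at least the second, so \eqref{eq:core} holds.
\end{proof}

\begin{theorem}\label{thm:three}
Assume Setup~\ref{setup}. Then $s$ is good in each of the following cases:
\begin{enumerate}
\item[(i)] $s\le M(c-1)^2/c$;
\item[(ii)] $c=2$ and $s\le M+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta=c$ and write $Z=Z'\times Z_0$, where $Z_0$ is the last factor in case (i), and $Z_0=Z$ in case (ii). Take $R$ from the corresponding case of Proposition~\ref{prop:core}. If $M'$ is the number of Segre coordinates of $Z'$, the hypothesis reads $s\le M'(R-1)$. It implies that $s\le\beta(M-1)$.

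Fix a divisor over $Y^s$, and write $y_i^{(\beta)}=z_i'\otimes x_i$ with $x_i\in Z_0\times\PP^{\beta-1}$. Choose $H$ giving equality in Lemma~\ref{lem:forms} for $y^{(\beta)}$, and put $\epsilon_i=\beta n-A(x_i\mid z',H)$. Then
\begin{equation}\label{eq:mu}
\mu:=A(x\mid z')-\beta\Delta(y^{(\beta)})=A(H\mid z')+A(x\mid z',H)-\beta sn\ \ge\ A(H\mid z')-\sum_i\epsilon_i.
\end{equation}

Let $J\subset[s]$ with $|J|\le M'$. Over the field of $(z',H)$, take $R$ copies of each $x_i$ with $i\in J$, all independent. Denote the copies of $x_i$ by $\tilde x_i$, and let $\tilde y$ consist of the $R|J|$ points $z_i'\otimes\tilde x_i$. Putting $z'_J$ in triangular form, and then using Proposition~\ref{prop:core}, we obtain
\[
\beta\Delta(\tilde y)\le\beta R\Delta(z'_J)+\beta\sum_{i\in J}\Delta(\tilde x_i)\le\beta R\Delta(z'_J)+A(\tilde x\mid z').
\]
As in Lemma~\ref{lem:forms}, we have $A(H\mid z',\tilde x)\ge\beta(R|J|n-\Delta(\tilde y))$. Computing $A(H,\tilde x\mid z')$ in the two orders now gives
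\begin{equation}\label{eq:part}
A(H\mid z')\ge R\sum_{i\in J}\epsilon_i-\beta R\Delta(z'_J).
\end{equation}
Averaging \eqref{eq:part} over the $R$ parts of an optimal partition yields $\mu\ge-\beta\Psi_R(z')$.

Let $\theta$ be the weight given by Corollary~\ref{cor:partitions} for $Z'$, $G=R$ and $e=\beta$. We claim that
\begin{equation}\label{eq:positive}
A(z')+\mu+\theta>0\qquad\text{if }\Delta(y^{(\beta)})>0.
\end{equation}
If $A(z')>0$, this is the strict form of that corollary. If $A(z')=0$, there is a partition into $R-1$ parts with $\Delta(z'_J)=0$. Then \eqref{eq:part} gives $\mu\ge A(H\mid z')/R$, so only the case $A(H)=0$ remains. In that case the residue of $H$ is generic. It cuts out of $Z\times\PP^{\beta-1}$ a smooth irreducible variety $\Sigma$ of dimension $d-1$, which spans a vector space of dimension $\beta(M-1)\ge s$. Use the $\beta$ functions $H(y_i^{(\beta)})$ as part of a system of \'etale coordinates at each point. By (V2), $\mu=A(y^{(\beta)}\mid H)-\beta sn$ is nonnegative, and it vanishes only if the residues are independent generic points of $\Sigma$. Such points are linearly independent. This proves \eqref{eq:positive}.

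The weight $\theta'=\theta+\sum_{l=\beta}^{b-1}\Psi_l(z)$ has degree $(b-a_j)_{j\le k-2}$, which is the multidegree of $K_Y+bL$. If $\Delta(y^{(\beta)})>0$, then \eqref{eq:positive} and Lemma~\ref{lem:rows} give $A(y)-b\Delta(y)+\theta'>0$. Otherwise $\Delta(y)=0$, and the same inequality is clear. All the terms are integers. By \eqref{eq:adjoint}, the class $K_X+b\HH$ is effective on models of $Y^s$, and Proposition~\ref{prop:descent} applies.
\end{proof}

\section{Formats with two long sides}\label{sec:two}

We use the canonical bundle formula of Kawamata and Ambro \cite{Ambro}, in the following special case of its log canonical version.

\begin{theorem}[{\cite[Theorem~3.6]{FG}}]\label{thm:cbf}
Let $f:V\to S$ be a surjective morphism with connected fibres between smooth projective varieties. Let $B$ be an effective $\QQ$-divisor such that $(V,B)$ is log canonical over the generic point of $S$ and $K_V+B\sim_\QQ f^*(K_S+Q)$. For a prime divisor $w$ over $S$, let $A_S(w)$ be its log discrepancy. Let $t_w$ be the log canonical threshold of the pullback of $w$ over its generic point, computed on crepant models of $(V,B)$. Then there are a model $\pi:S'\to S$ and a $\QQ$-divisor $\mathfrak D$ on $S'$ such that $\pi^*Q-\mathfrak D$ is nef and $\ord_w(\mathfrak D)=A_S(w)-t_w$ for all $w$.
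\end{theorem}

\begin{theorem}\label{thm:two}
Assume Setup~\ref{setup}, and suppose that $\beta=b-c\ge2$ and $s\le\beta(M-1)+1$. Then $s$ is good in each of the following cases:
\begin{enumerate}
\item[(i)] $s\le\beta M-M/c$;
\item[(ii)] $c\ge3$ and $s=\beta M-M/c+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: divisors that dominate $Z^s$.} These are the divisors with $A(z)=0$. Choose $H$ giving equality in Lemma~\ref{lem:forms} for $y^{(\beta)}$. As at the start of the proof of Proposition~\ref{prop:core}, we have $\mu_\beta\ge A(H\mid z)-\sum_iv(\det H(z_i))$. The $z_i$ are independent copies of a point with all $w_l=0$. So Lemma~\ref{lem:det}, with $\gamma=\beta$, $R=s$ and $\varrho=0$, gives $\mu_\beta\ge0$. Since $b\ge\beta+2$, Lemma~\ref{lem:rows} then gives $\mu_b>0$ if $\Delta(y)>0$. In all cases,
\begin{equation}\label{eq:horizontal}
A(y)-b\Delta(y)\ge1\qquad\text{if }A(z)=0.
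\end{equation}

\emph{Step 2: the remaining divisors.} Let $V=(Z\times\PP^{\beta-1})^s$ and $S=Z^s$. For $n\gg0$, let $B$ be $\beta/n$ times the sum of $n$ general members of the linear system spanned by the maximal minors of $y^{(\beta)}$. The inequality $\mu_\beta\ge0$ of Step 1 and Bertini's theorem on a log resolution show that $(V,B)$ is log canonical over the generic point of $S$. So Theorem~\ref{thm:cbf} applies, with $Q$ of degree $\beta$ in every factor.

Suppose that $v$ restricts to $e\cdot\ord_w$ on $\CC(S)$. By the definition of $t_w$,
\[
A(y^{(\beta)})-\beta\Delta(y^{(\beta)})\ge A(y^{(\beta)})-v(B)\ge e\,t_w=A(z)-v(\mathfrak D).
\]
Thus $\mu_\beta\ge-v(\mathfrak D)$, and Lemma~\ref{lem:rows} gives
\begin{equation}\label{eq:vertical}
A(y)-b\Delta(y)+v(\mathfrak D)\ge A(z)-\sum_{l=\beta}^{b-1}\Psi_l(z)\qquad\text{if }A(z)>0.
\end{equation}

\emph{Step 3: bounding the sum.} Write $z_i=z_i'\otimes x_i$ with $x_i\in\PP^{c-1}$, and put $G=c\beta$. Since $s\le(M/c)(G-1)+1$, Corollary~\ref{cor:partitions} applies to $z'$ with $e=c$. It gives a weight $\theta$ of degree $(c-a_j)_{j\le k-2}$. With Lemma~\ref{lem:windows}, we get
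\begin{equation}\label{eq:chain}
\sum_{l=\beta}^{b-1}\Psi_l(z)\le\Psi_\beta(z)+(c-1)\Psi_{\beta+1}(z)\le A(x\mid z')+c\Psi_G(z')\le A(z)+\theta.
\end{equation}
We claim that the two ends differ when $A(z)>0$.

In case (i), the last inequality is strict if $A(z')>0$. If $A(z')=0$, then $\Psi_{G-1}(z')=0$, and Lemma~\ref{lem:windows} for $G-1$ gives $2\Psi_\beta+(c-2)\Psi_{\beta+1}\le A(z)$. The claim follows from \eqref{eq:strict}, or from $A(z)>0$ if $\Psi_\beta=0$.

In case (ii), equality forces $\Psi_{\beta+2}=\Psi_{\beta+1}$. Both then vanish by \eqref{eq:strict}, so $\Psi_\beta\ge A(z)$. A primitive multilinear form $h$ over $K$ satisfies $v(h(z_i))\le A(z_i\mid K)$, by Lemma~\ref{lem:jets} and degeneration to a monomial. Adding one point at a time, we get $\Delta(z_J)\le A(z_J)-A(z_i)$ for $i\in J$ and $|J|\le M$. As $M<s\le\beta M$, each set $J$ of size $M$ is a part of a partition into $\beta$ parts of size at most $M$. So $\Psi_\beta\ge A(z)$ implies that all $A(z_i)$ vanish, and that
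\[
A(z_J)+A(z_{[s]\setminus J})=A(z)
\]
whenever $|J|=M$. By (V1), the function $J\mapsto A(z_J)$ is supermodular. The sets $J$ satisfying this equality are therefore closed under intersection, and they include the singletons. Hence $A(z_i\mid z_{[s]\setminus\{i\}})=0$ for all $i$, and so $A(z)=0$. This proves the claim.

\emph{Step 4: conclusion.} The ends of \eqref{eq:chain} are integers. So \eqref{eq:horizontal}, \eqref{eq:vertical} and Step 3 show that
\[
A(y)-b\Delta(y)+v(\mathfrak D)+\theta\ge1
\]
for every divisor over $Y^s$. The degrees of $Q$ and $\theta$ add up to the multidegree of $K_Y+bL$. By \eqref{eq:adjoint}, on a model of $Y^s$ mapping to $S'$, the class $K_X+b\HH$ is the sum of an effective class and the pullback of the nef class $\pi^*Q-\mathfrak D$. We conclude by Proposition~\ref{prop:descent}.
\end{proof}

\section{Application to the conjecture}\label{sec:application}

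\begin{theorem}\label{thm:main}
Let $2\le a_1\le\dots\le a_k$. Suppose that $k\ge5$, or that $k=4$ and $a_2\ge3$. Then a general tensor in $\CC^{a_1}\otimes\cdots\otimes\CC^{a_k}$ has more than one minimal decomposition.
\end{theorem}

\begin{proof}
The hypotheses are those of Setup~\ref{setup}. We may assume that the format is perfect, that is, $\nu\mid Mab$. Put $x=b^2/\nu$ and $s=\lceil Mx\rceil=\lceil rb/a\rceil\le r$. By Theorem~\ref{thm:criterion}, it suffices to show that $s$ is good.

Since $k\ge4$, we have $M\ge2c$ and $d\ge\max(c,3)$. In particular,
\[
\nu=a+b+d-1\ge2b+\max(c,3)-1.
\]
By Theorems~\ref{thm:three} and~\ref{thm:two}(i), each of the following conditions makes $s$ good:
\begin{enumerate}
\item[(I)] $x\le(c-1)^2/c$;
\item[(II)] $c=2$ and $s\le M+1$;
\item[(III)] $b\ge c+2$ and $x\le(b-c)\bigl(1-\frac1{2c}\bigr)$.
\end{enumerate}
Replace $\nu$ by its lower bound. Then $x$ increases with $b$, while $(b-c)/x$ also increases with $b$. So it suffices to test (I) at the largest value of $b$ in a range, and (III) at the smallest.

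Let $c\ge3$. At $b=2c-2$, condition (I) holds if $c\ge5$. At $b=2c-1$, condition (III) reads $5c-3\ge4c+2+2/(c-1)$, and it holds if $c\ge6$. At $b=2c$ it reads $2c^2-7c+1\ge0$, and it holds if $c\ge4$. In addition, (I) holds for $(c,b)=(3,3)$ and $(4,5)$, and (III) holds for $(3,7)$.

Let $c=2$. Then (III) holds for $b=5$. For $b\le3$ we have $x\le1$, except in the format $(2,2,2,3,3)$, where $s=9=M+1$. So (II) holds for $b\le3$.

Seven pairs $(c,b)$ remain. The table lists the values of $\nu$ that are allowed by the lower bound and violate the indicated condition.
\[
\begin{array}{c|ccccccc}
(c,b)&(2,4)&(3,4)&(3,5)&(3,6)&(4,6)&(4,7)&(5,9)\\ \hline
\text{condition}&\text{III}&\text{I}&\text{III}&\text{III}&\text{I}&\text{III}&\text{III}\\
\nu&10&10,\,11&12,\,13,\,14&14&15&17,\,18&22
\end{array}
\]
Recall that $a=\nu-b-d+1$. In all cases but the following three, the largest prime factor of $\nu$ divides no side, so the format is not perfect.

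If $(c,b,\nu)=(3,5,12)$, the format is $(2,3,5,5)$, and $12\nmid150$. If $(c,b,\nu)=(4,7,18)$, then $a\in\{7,8\}$ and $d\le5$, so $9\nmid Mab$. If $(c,b,\nu)=(3,5,14)$, perfectness forces the format $(2,3,5,7)$. There $M=6$, $b-c=2$ and $s=11$, which is good by Theorem~\ref{thm:two}(ii).
\end{proof}

In geometric terms, no secant map of these Segre varieties is birational onto the ambient space. The proof never decides whether the $r$-th secant variety fills that space. This is part of the hypothesis being refuted, and it is used as such in Theorem~\ref{thm:criterion}.

\smallskip
\noindent\textbf{Future directions.}
We have not settled the conjecture in order three or for the formats $(2,2,b,a)$. All its listed exceptions have $d\le2$. This is precisely the range in which the ramification of $Y^s\to\Sym^sY$ is no longer absorbed in Proposition~\ref{prop:descent} and Theorem~\ref{thm:criterion}, so a further argument is needed there. It would also be interesting to know whether the same adjoint class gives lower bounds for the number of decompositions.

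\end{document}
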